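# The homotopy Leibniz algebra of a Lie pair is homotopy Lie, over any ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Stiénon and Xu attached a homotopy Leibniz algebra to every pair of Lie algebroids. We prove that it is always isomorphic to a canonical $L_\infty$ algebra, and that this holds for Lie–Rinehart pairs over any commutative ring, with modules and coefficients. For smooth pairs, this identifies it with the algebra of Laurent-Gengoux, Stiénon and Xu. The $L_\infty$ algebra is a strictly finer invariant: already for real Lie algebras, a continuum of non-isomorphic $L_\infty$ algebras can have the same homotopy Leibniz algebra. Finally, we determine the arities in which linearization can first fail when the Atiyah class vanishes. They are exactly the powers of the primes that are not invertible in the ground ring.

## 1. Introduction

### 1.1 Setting

Let $k$ be a commutative ring and $O$ a commutative $k$-algebra. A *Lie pair* $(L,A)$ is a Lie–Rinehart algebra $L$ over $(k,O)$ with a Lie–Rinehart subalgebra $A$, such that $B=L/A$ is a finitely generated projective $O$-module. In the *smooth case*, $k=\mathbb R$ or $\mathbb C$, $O$ is the algebra of smooth functions on a manifold, and $L,A$ are spaces of sections of Lie algebroids.

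Unless otherwise indicated, $\otimes$, $\operatorname{Hom}$, $\Lambda^n$ and $S^n$ are taken over $O$, and $S^n$ is the symmetric quotient of the tensor power.

An $A$-module is an $O$-module with a flat $A$-connection. Write $\bar l\in B$ for the class of $l\in L$. Then $B$ is an $A$-module by $\nabla_a\bar l=\overline{[a,l]}$. For an $A$-module $N$, let $(\Omega(N),\partial)$ be the Chevalley–Eilenberg complex of alternating $O$-multilinear forms on $A$ with values in $N$. Put $\Omega=\Omega(O)$.

Fix a finitely generated projective $O$-module $E$ with a flat $A$-connection, possibly $E=0$, and put $M=B\oplus E$. By projectivity, we may choose a splitting $j:B\to L$ and $L$-connections $\nabla$ on $B$ and $E$ extending the $A$-actions. Let $K$ be the curvature of $\nabla$, and put $l_A=l-j\bar l$. Following [CSX], define

$$
\begin{aligned}
R_2(a;b,m)&=K(a,jb)\,m,\\
R_{n+1}(a;b,t)&=-\nabla_{jb}\big(R_n(a;t)\big)+R_n(a;\nabla_{jb}t)+R_n([jb,a]_A;t),
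\end{aligned}\tag{1}
$$

for $a\in A$, $b\in B$, $m\in M$ and $t\in B^{\otimes(n-1)}\otimes M$. These maps are $O$-multilinear. Set $\lambda_1=\partial$ and, for $n\ge2$ and $\xi_i\in\Omega$,

$$
\lambda_n(\xi_1m_1,\dots,\xi_nm_n)=(-1)^{|\xi_1|+\dots+|\xi_n|}\,\xi_1\cdots\xi_n\,R_n(-;m_1,\dots,m_n).\tag{2}
$$

Here $m_1,\dots,m_{n-1}\in B$, and $m_n$ lies in $B$ or $E$. We call these the *CSX brackets*. The *Atiyah class* $\alpha\in H^1(A,\operatorname{Hom}(B\otimes B,B))$ is the class of $R_2$.

**Convention.** All brackets of arity at least two, and all components of morphisms, are $\Omega$-multilinear. This is the category used in [LSX, CLX, BSSX]. If one allows merely $k$-multilinear morphisms, these algebras all become abelian in the smooth case [CLX, BSSX].

### 1.2 Previously known results

* The main theorem of Chen–Stiénon–Xu [CSX] concerns the smooth case. It says that (2) makes $\Omega(B)$ a Leibniz$_\infty[1]$ algebra and $\Omega(E)$ a module over it, also with coefficients in a commutative $A$-algebra. They obtain an $L_\infty[1]$ algebra when $jB$ is a subalgebroid with a flat torsion-free connection. This includes Kapranov's theorem for Kähler manifolds [K].
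* Laurent-Gengoux–Stiénon–Xu [LSX] constructed different brackets, which form an $L_\infty[1]$ algebra for every smooth pair. They use a Poincaré–Birkhoff–Witt map whose definition divides by all positive integers. Their algebra is canonical up to isomorphism, and it is linearizable if and only if $\alpha=0$. See also [CCT, C].
* Chen–Liu–Xiang [CLX] proved that the CSX algebra is independent of $(j,\nabla)$ up to Leibniz$_\infty[1]$ isomorphism.
* Bandiera–Seol–Stiénon–Xu [BSSX] extended the $L_\infty[1]$ structure and the linearization theorem to dg Lie algebroids. Seol–Wang [SW] gave explicit linearizing maps. Both papers work in characteristic zero.

To my knowledge, the algebras of [CSX] and [LSX] have not been compared for general pairs, and the $L_\infty[1]$ structure has not been constructed for general pairs outside characteristic zero.

### 1.3 New results

**Theorem A.** *Let $(L,A)$ be a Lie pair over any commutative ring.*

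1. *There are an $L_\infty[1]$ algebra structure $\operatorname{Kap}(L,A)$ on $\Omega(B)$ and an $L_\infty[1]$ module structure on $\Omega(E)$, both with unary bracket $\partial$. They depend on an auxiliary choice, and any two choices are related by a canonical $L_\infty[1]$ isomorphism with linear part the identity. In the smooth case, $\operatorname{Kap}(L,A)$ is isomorphic to the $L_\infty[1]$ algebra of [LSX].*
2. *For every $j$ and $\nabla$, the CSX brackets define a Leibniz$_\infty[1]$ algebra and module. These are canonically isomorphic, as a Leibniz$_\infty[1]$ algebra and module, to those in part 1. The isomorphism has linear part the identity and is given by a recursion with integer coefficients.*
3. *The same holds with coefficients in any commutative $A$-algebra.*

This strengthens the conclusion of the main theorem of [CSX] and weakens its hypotheses. The isomorphism in part 2 is new even in the smooth case.

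The next theorem shows that $\operatorname{Kap}(L,A)$ contains strictly more information than the CSX algebra.

**Theorem B.** *Let $k$ be a field of characteristic zero and $d\ge3$. There are Lie algebra pairs $(\mathfrak l_\theta,\mathfrak a)$, $\theta\in k$, with a common $d$-dimensional subalgebra $\mathfrak a$ and a common two-dimensional $\mathfrak a$-module $B$, such that, for suitable auxiliary choices:*

1. *all CSX brackets are independent of $\theta$;*
2. *the brackets of $\operatorname{Kap}(\mathfrak l_\theta,\mathfrak a)$ of arity at most $d+1$ are independent of $\theta$;*
3. *the $L_\infty[1]$ algebras $\operatorname{Kap}(\mathfrak l_\theta,\mathfrak a)$ are pairwise non-isomorphic.*

Codimension two is the smallest possible, because in rank one every multilinear map is symmetric.

Call an $L_\infty[1]$ structure on $\Omega(B)$ *$n$-linearizable* if it is $L_\infty[1]$ isomorphic to one whose brackets of arities $2,\dots,n$ vanish. After composing with a strict isomorphism, we may assume that the linear part is the identity.

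**Theorem C.**

1. *Suppose $\alpha=0$ and $n\ge2$. If $\operatorname{Kap}(L,A)$ is $(n-1)$-linearizable but not $n$-linearizable, then $n$ is a power of a prime that is not invertible in $O$.*
2. *Conversely, let $q>1$ be a power of a prime that is not invertible in $k$. There is a Lie pair over $k$ with $\alpha=0$ whose algebra $\operatorname{Kap}(L,A)$ is $(q-1)$-linearizable but not $q$-linearizable.*

For $\mathbb Q\subset O$, the proof of part 1 recovers the linearization theorem of [LSX].

**Sources of the methods.** The coalgebraic description of Leibniz$_\infty$ algebras is that of [AP]. Section 4 uses Fedosov's iteration [F], which was applied to smooth Lie pairs in [SX]. For Lie algebras over a field, its output is a form of the classical realization by derivations of a divided power algebra; see [R]. The partly flat connections of Section 3 are related to the first infinitesimal neighbourhood of [CCT, C] and to the splitting property of [BSSX, SW]. The use of set partitions in place of factorials, and the equivariant PBW problem in characteristic $p$, go back to [M, FP].

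## 2. Brackets as connections

### 2.1 Words

Let $T(B)$ and $S(B)$ be the tensor and symmetric algebras. Put

$$
T^+=T(B)\otimes M,\qquad T=O\oplus T^+,\qquad S=S(B)\oplus\big(S(B)\otimes E\big).
$$

Thus $T$ is spanned by words in $B$, possibly followed by one letter from $E$. Let $\pi:T\to S$ be the quotient map, and let $\operatorname{pr}$ denote the projection of $T$ or $S$ onto $M$. Maps among $T,T^+,S,M$ are required to preserve the number of letters from $E$.

Write $\Delta u=u_{(1)}\otimes u_{(2)}$ for the unshuffle coproduct of $T(B)$. Define

$$
\gamma:T^+\to T(B)\otimes T^+,\qquad \gamma(um)=u_{(1)}\otimes u_{(2)}m .
$$

A *coderivation* is a $k$-linear map $\delta:T\to T$ with $\delta(gt)=X(g)t+g\delta(t)$ for some $X\in\operatorname{Der}_k(O)$ and all $g\in O$, such that

$$
\delta(1)\in B,\qquad \delta(T^+)\subset T^+,\qquad \gamma\delta=(\delta\otimes1+1\otimes\delta)\gamma\ \text{ on }T^+ .
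$$

For example, $\nabla_l$, acting on words by the Leibniz rule, is a coderivation. The commutator of two coderivations is a coderivation provided that its value at $1$ lies in $B$.

A *morphism* is an $O$-linear map $F:T\to T$ with

$$
F(1)=1,\qquad F(T^+)\subset T^+,\qquad \gamma F=(F\otimes F)\gamma\ \text{ on }T^+ .
$$

For $O$-linear maps $r:T\to M$ and $f:T^+\to M$, define $\hat r$ and $\tilde f$ by $\hat r(1)=r(1)$, $\tilde f(1)=1$ and

$$
\hat r(um)=\hat r(u)\,m+u_{(1)}\,r(u_{(2)}m),\qquad \tilde f(um)=\tilde f(u_{(1)})\,f(u_{(2)}m).\tag{3}
$$

Writing $m_I$ for the subword indexed by $I$, this gives

$$
\begin{aligned}
\hat r(m_1\cdots m_n)&=r(1)m_1\cdots m_n+\sum_{i=1}^n\ \sum_{I\sqcup J=\{1,\dots,i-1\}}m_I\,r(m_Jm_i)\,m_{i+1}\cdots m_n,\\
\tilde f(m_1\cdots m_n)&=\sum f(m_{I_1})\cdots f(m_{I_s}).
\end{aligned}\tag{4}
$$

The last sum runs over the set partitions of $\{1,\dots,n\}$, with blocks ordered by their largest elements.

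**Lemma 1.** *The assignments $r\mapsto\hat r$ and $f\mapsto\tilde f$ are bijections onto the $O$-linear coderivations and the morphisms, respectively. Their inverses are given by composition with $\operatorname{pr}$.*

*Proof.* Apply $1\otimes\operatorname{pr}$ and concatenation to the defining identity of a coderivation or a morphism. The result is (3), which proves uniqueness.

For existence, use induction on length. On nonempty words of $T(B)$ we have $\Delta=\gamma+\gamma^{\rm op}$. So we may assume $\Delta\hat r(u)=(\hat r\otimes1+1\otimes\hat r)\Delta u$ and $\Delta\tilde f(u)=(\tilde f\otimes\tilde f)\Delta u$; these also hold for $u=1$. Then

$$
\begin{aligned}
\gamma\hat r(um)&=\hat r(u_{(1)})\otimes u_{(2)}m+u_{(1)}\otimes\hat r(u_{(2)})m+u_{(1)}\otimes u_{(2)}r(u_{(3)}m),\\
\gamma\tilde f(um)&=\tilde f(u_{(1)})\otimes\tilde f(u_{(2)})f(u_{(3)}m).
\end{aligned}
$$

By (3), these are the required identities. ∎

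### 2.2 Symmetric maps

For an $O$-linear map $r:S\to M$, define $\check r:S\to S$ by

$$
\check r(m_1\cdots m_n)=\sum_{I\sqcup J=\{1,\dots,n\}}r(m_J)\,m_I .
$$

Then

$$
\pi\circ\widehat{r\pi}=\check r\circ\pi,\qquad [\check r,\check s]=[r,s]^{\vee},\quad\text{where }[r,s]=r\check s-s\check r.\tag{5}
$$

The first identity follows from (4). In the second, the terms in which $r$ and $s$ act on disjoint sets of letters cancel.

Call a coderivation or morphism *symmetric* if it preserves $\ker\pi$. By (4), $\hat r$ is symmetric exactly when $r$ factors through $\pi$, and likewise for $\tilde f$. If $f|_M=\mathrm{id}$, then $\tilde f-\mathrm{id}$ lowers length. Hence $\tilde f$ is invertible, and its inverse is symmetric if $\tilde f$ is.

### 2.3 The dictionary

Read (4) for graded elements, with Koszul signs. The identities for a Leibniz$_\infty[1]$ algebra together with a module are then $\lambda\hat\lambda=0$. Those for a morphism are $f\hat\lambda=\lambda'\tilde f$ [AP, CSX].

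When the maps are graded symmetric in the algebra arguments, these are the usual $L_\infty[1]$ identities, written as sums over subsets and set partitions. They contain no denominators, and we use them over every ring.

We have $\Omega(M)=\Omega\otimes M$. For degree reasons, multilinear brackets with $\lambda_1=\partial$ therefore have the form (2), with $R_n(a;t)$ replaced by $r_a(t)$. Here $r_a:T\to M$ is $O$-linear, depends $O$-linearly on $a$, and vanishes on $O\oplus M$. Likewise, the components of a morphism are the multilinear extensions of a map $f:T^+\to M$.

**Lemma 2.** *The brackets defined by $r$ satisfy the Leibniz$_\infty[1]$ identities if and only if the $A$-connection $\delta_a=\nabla_a+\hat r_a$ on $T$ is flat. An invertible morphism $F=\tilde f$ defines an isomorphism between two such structures if and only if $F\delta_a=\delta'_aF$ for all $a$. The $L_\infty[1]$ structures and isomorphisms correspond to symmetric $\delta_a$ and $F$.*

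*Proof.* The expressions $\lambda\hat\lambda$ and $f\hat\lambda-\lambda'\tilde f$ are $\Omega$-multilinear, because their terms involving $\lambda_1$ combine into the commutator of $\partial$ with a multilinear map. It suffices to evaluate them on words $t$ with letters in $M$. Formulas (2) and (4) give

$$
\begin{aligned}
(\lambda\hat\lambda)(t)(a,a')&=\operatorname{pr}\big([\delta_a,\delta_{a'}]-\delta_{[a,a']}\big)t,\\
(f\hat\lambda-\lambda'\tilde f)(t)(a)&=\operatorname{pr}\big(F\delta_aF^{-1}-\delta'_a\big)Ft .
\end{aligned}
$$

Both operators in parentheses are $O$-linear coderivations vanishing at $1$. Apply Lemma 1. The last assertion follows from §2.2. ∎

## 3. Rigidity

We will extend the $A$-connections of Lemma 2 to $L$-connections of a special kind, and show that any two such extensions are conjugate.

Fix $j$. An $L$-connection $\delta$ on $T$ is *admissible* if every $\delta_l$ is a coderivation, $\delta_l(1)=-\bar l$, $\delta_a|_M=\nabla_a$ for $a\in A$, and

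$$
[\delta_a,\delta_{jb}]=\delta_{[a,jb]}\qquad(a\in A,\ b\in B).\tag{6}
$$

A *Fedosov connection* is a flat $L$-connection on $S$ of the form

$$
D_l=\nabla_l+\check r_l,\qquad r_l(1)=-\bar l,\qquad r_a|_M=0\quad(a\in A).
$$

Its *lift* to $T$ is $\delta_l=\nabla_l+\widehat{r_l\pi}$. By (5), $\pi\delta_l=D_l\pi$. Neither notion depends on $\nabla$, since a change of $\nabla$ can be absorbed into $r$.

**Lemma 3.**

1. *The lift of a Fedosov connection is admissible, and its restriction to $A$ is flat.*
2. *Let $r_a$ be given by the tensors (1). Then*
$$
\delta_a=\nabla_a+\hat r_a,\qquad \delta_{jb}(t)=\nabla_{jb}t-bt
$$
*defines an admissible connection, which we call the CSX connection.*

*Proof.* Left multiplication by $b$ is a coderivation by (4). In both cases put $G=[\delta_a,\delta_l]-\delta_{[a,l]}$. This operator is $O$-linear, and

$$
G(1)=-\nabla_a\bar l+\overline{[a,l]}=0.
$$

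Thus $G$ is a coderivation, and it vanishes if $\operatorname{pr}G=0$.

In part 1, flatness of $D$ gives $\pi G=0$ for every $l\in L$.

In part 2, take $l=jb$. On $T^+$ we have $\operatorname{pr}\delta_a=\nabla_a\operatorname{pr}+r_a$ and $\operatorname{pr}\delta_{jb}=\nabla_{jb}\operatorname{pr}$. Therefore

$$
\operatorname{pr}Gt=K(a,jb)\operatorname{pr}t-r_a(bt)+r_a(\nabla_{jb}t)-\nabla_{jb}(r_at)+r_{[jb,a]_A}(t).
$$

The vanishing of this expression is exactly the recursion (1). ∎

**Lemma 4.** *Let $\delta$ be admissible. Let $N$ be any $O$-module with an $L$-connection $\delta'$ satisfying (6). Let $\varphi:O\oplus E\to N$ be $O$-linear, with $\varphi\delta_a=\delta'_a\varphi$ for $a\in A$.*

1. *There is a unique $O$-linear extension $\Phi:T\to N$ of $\varphi$ with $\Phi\delta_l=\delta'_l\Phi$ for all $l\in L$.*
2. *If $\delta$ is the lift of a Fedosov connection and $\delta'$ is flat, then $\Phi$ factors through $\pi$.*

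*Proof.* Grade $T$ by the number of letters from $B$. Then $T_0=O\oplus E$ and $T_{n+1}=B\otimes T_n$. By (4), we can write $\delta_{jb}t=\eta_bt-bt$, where $\eta_b$ preserves each $T_{\le n}$. The condition $\Phi\delta_{jb}=\delta'_{jb}\Phi$ is equivalent to

$$
\Phi(bt)=\Phi(\eta_bt)-\delta'_{jb}\Phi(t).\tag{7}
$$

The right side is $O$-linear in $b$. It is also $O$-linear in $t$, because the two anchor terms cancel. Thus (7) defines a unique $O$-linear extension by induction.

We show $\Phi\delta_a=\delta'_a\Phi$ on $T_{\le n}$ by induction. The case $n=0$ is the hypothesis. If it holds on $T_{\le n}$, then $\Phi\delta_l=\delta'_l\Phi$ there for every $l\in L$. For $t\in T_{\le n}$, equation (6) then gives

$$
\Phi\delta_a\delta_{jb}t
=\Phi(\delta_{jb}\delta_a+\delta_{[a,jb]})t
=(\delta'_{jb}\delta'_a+\delta'_{[a,jb]})\Phi t
=\delta'_a\Phi\delta_{jb}t .
$$

The elements $\delta_{jb}t$, together with $T_{\le n}$, generate $T_{\le n+1}$ additively. This proves part 1.

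For part 2, the degree $n$ part of $\ker\pi$ is spanned by elements $w=b_1\cdots b_i(bc-cb)t$. Put

$$
w'=(-1)^i\delta_{jb_1}\cdots\delta_{jb_i}\big([\delta_{jb},\delta_{jc}]-\delta_{[jb,jc]}\big)t .
$$

Then $w-w'\in T_{\le n-1}$. Flatness of $D$ gives $\pi w'=0$, and flatness of $\delta'$ gives $\Phi w'=0$. By induction on $n$, $\Phi(w-w')=0$. Hence $\Phi w=0$. ∎

**Proposition 5.** *For any two admissible connections $\delta,\delta'$, there is a unique morphism $F$ with $F|_M=\mathrm{id}$ and $F\delta_l=\delta'_lF$ for all $l\in L$. If both connections are lifts of Fedosov connections, then $F$ is symmetric.*

*Proof.* Apply Lemma 4 with $N=(T,\delta')$ and $\varphi$ the inclusion, and call the resulting map $F$. By (7), it preserves the number of letters from $E$. Moreover,

$$
F(b)=-F\delta_{jb}1=-\delta'_{jb}1=b .
$$

Consider the subgroup of all $t\in T^+$ with $Ft\in T^+$ and $\gamma Ft=(F\otimes F)\gamma t$. It contains $M$. It is stable under every $\delta_l$, because $\delta_l$ and $\delta'_l$ are coderivations intertwined by $F$. Since $bt=\eta_bt-\delta_{jb}t$, induction shows that it is all of $T^+$. So $F$ is a morphism.

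For the last assertion, apply Lemma 4(2) to $\pi F:T\to(S,D')$. ∎

## 4. Fedosov connections and the proof of Theorem A

**Proposition 6.** *Fedosov connections exist over every commutative ring.*

*Proof.* By (5), the maps $S\to M$ form a Lie algebra $\mathfrak g=\prod_{n\ge-1}\mathfrak g_n$, where

$$
\mathfrak g_{-1}=B,\qquad
\mathfrak g_n=\operatorname{Hom}(S^{n+1}B,B)\oplus\operatorname{Hom}(S^nB,\operatorname{End}E)\quad(n\ge0).
$$

The bracket adds degrees. For $b\in\mathfrak g_{-1}$ we have $[-b,s]=\iota_bs$, where $(\iota_bs)(w)=s(bw)$.

*An exactness statement.* Let $N$ be an $O$-module. On alternating $O$-multilinear forms on $L$ with values in $\operatorname{Hom}(S^\bullet B,N)$, define

$$
(\sigma\omega)(l_0,\dots,l_e)=\sum_i(-1)^i\iota_{\bar l_i}\,\omega(l_0,\dots,\widehat{l_i},\dots,l_e).
$$

The splitting $L=A\oplus jB$ decomposes this complex, up to signs, into the complexes $\operatorname{Hom}(\Lambda^iA\otimes\mathrm{Kos}_w,N)$. Here $\mathrm{Kos}_w$ is the Koszul complex

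$$
0\to\Lambda^wB\to\Lambda^{w-1}B\otimes B\to\dots\to B\otimes S^{w-1}B\to S^wB\to0 .
$$

For $w>0$ it is exact over any ring. Indeed, locally it is a graded piece of the Koszul resolution for the variables of a polynomial ring. A bounded exact complex of projective modules is contractible. We obtain:

> (∗) A $\sigma$-closed form with values in $\operatorname{Hom}(S^iB,N)$ is $\sigma$-exact if $i\ge1$, or if $i=0$ and its restriction to $A$ is zero. If such a form is pulled back from $B$, it has a primitive pulled back from $B$.

*The iteration.* For an $O$-linear map $r:L\to\mathfrak g$, the curvature of $\nabla+\check r$ is $\check C$, where

$$
C(l,l')=K(l,l')+\nabla_lr_{l'}-\nabla_{l'}r_l-r_{[l,l']}+[r_l,r_{l'}].\tag{8}
$$

Write $C^n$ for its component in $\mathfrak g_n$. The Jacobi identity for operators gives the Bianchi identity

$$
\sum_{\rm cyclic}\Big(\nabla_{l_1}C(l_2,l_3)+[r_{l_1},C(l_2,l_3)]-C([l_1,l_2],l_3)\Big)=0 .
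$$

Start with $r_l=-\bar l$. Suppose we have arranged that $C^i=0$ for $i<n$. The component of the Bianchi identity in degree $n-1$ says that $\sigma C^n=0$.

Adding to $r$ a one-form $\eta$ with values in $\mathfrak g_{n+1}$ adds $\sigma\eta$ to $C^n$ and leaves the lower components unchanged. We can solve $\sigma\eta=-C^n$ by (∗), as follows.

* For $n=-1$, the form $C^{-1}(l,l')=\overline{[l,l']}-\nabla_l\bar l'+\nabla_{l'}\bar l$ vanishes whenever one argument lies in $A$. We can therefore choose $\eta$ with $\eta|_A=0$.
* For $n=0$, we still have $r|_A=0$. Hence $C^0(a,a')=K(a,a')=0$, and (∗) applies to both summands of $\mathfrak g_0$.
* For $n\ge1$, (∗) applies without any further condition.

Each component of $r$ is changed only once. In the limit, $C=0$, $r_l(1)=-\bar l$ and $r_a|_M=0$. ∎

**Proof of Theorem A.** Choose a Fedosov connection. By Lemmas 2 and 3, the restriction of its lift to $A$ defines an $L_\infty[1]$ algebra and module. This is the definition of $\operatorname{Kap}(L,A)$.

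Proposition 5 gives an $L_\infty[1]$ isomorphism between the structures arising from any two choices. Its characterization does not involve $j$. By uniqueness, these isomorphisms compose transitively.

Next apply Proposition 5 to the CSX connection $\delta$ and a Fedosov lift $\delta'$. Since $\delta_a=F^{-1}\delta'_aF$, the restriction of $\delta$ to $A$ is flat. Lemma 2 now proves part 2. The recursion (7) reads

$$
F(bt)=F(\nabla_{jb}t)-\delta'_{jb}F(t),\qquad F|_{O\oplus E}=\mathrm{id}.\tag{9}
$$

For a commutative $A$-algebra $\mathcal C$, extend all brackets and morphisms along the map of commutative dg algebras $\Omega\to\Omega(\mathcal C)$. If $\mathcal C$ has no unit, first adjoin one and then restrict. Since $\Omega(\mathcal C)\otimes M=\Omega(M\otimes\mathcal C)$, this proves part 3.

It remains to identify the algebra in the smooth case, where we may take $E=0$. Laurent-Gengoux, Stiénon and Xu [LSX, §2] construct an isomorphism of filtered $O$-coalgebras

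$$
\operatorname{pbw}:S(B)\to U(L)/U(L)A,\qquad \operatorname{pbw}(1)=1,\quad\operatorname{pbw}(b)=jb\cdot1 .
$$

Left multiplication is a flat $L$-connection by coderivations on the target. Their $L_\infty[1]$ algebra is the one defined by its restriction to $A$, transported to $S(B)$.

Let $\tau$ act by $(-1)^n$ on words of length $n$, and put

$$
D_l(w)=\tau\operatorname{pbw}^{-1}\big(l\cdot\operatorname{pbw}(\tau w)\big).
$$

In characteristic zero, every $O$-linear coderivation of the coalgebra $S(B)$ has the form $\check r$. Also $D_l1=-\bar l$ and $D_ab=\nabla_ab$. Thus $D$ is a Fedosov connection. Conjugation by $\tau$ is the strict isomorphism $-\mathrm{id}$, so the two algebras are isomorphic. ∎

**An explicit formula.** In the smooth case, define $I:T(B)\to U(L)/U(L)A$ by $I(1)=1$ and $I(bt)=jb\cdot I(t)-I(\nabla_{jb}t)$. Equation (9) gives $\pi F=\tau\operatorname{pbw}^{-1}I\tau$. The comparison isomorphism therefore has components

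$$
f_n(b_1,\dots,b_n)=(-1)^{n-1}\operatorname{pr}\operatorname{pbw}^{-1}I(b_1\cdots b_n).
$$

## 5. Proof of Theorem B

Take $O=k$ and $E=0$. Let $\mathfrak l_\theta$ have basis $X,a_0,\dots,a_d$, with

$$
[a_i,a_{i'}]=0,\qquad [X,a_i]=a_{i-1}\quad(1\le i\le d),\qquad [X,a_0]=\theta a_d .
$$

This is the semidirect product of a line and an abelian ideal. Put $\mathfrak a=\langle a_1,\dots,a_d\rangle$. Then $B=\langle\bar X,\bar a_0\rangle$, and the only nonzero action on basis vectors is $\nabla_{a_1}\bar X=-\bar a_0$.

*Part 1.* Choose $j\bar X=X$, $j\bar a_0=a_0$ and $\nabla_{jb}=0$. By (1), the only nonzero values of the CSX tensors on basis vectors are

$$
R_n(a_n;\bar X,\dots,\bar X)=-\bar a_0\qquad(2\le n\le d).
$$

They do not depend on $\theta$.

*Part 2.* Identify the dual of $S(B)$ with $k[[x,y]]$, where $x,y$ are dual to $\bar X,\bar a_0$. Taking minus the transpose identifies the operators $\check r$ with formal vector fields. The component of $r$ on $S^nB$ corresponds to the coefficients of degree $n$. Invertible symmetric morphisms correspond to continuous automorphisms of $k[[x,y]]$.

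Put

$$
v_i(x)=\sum_{n\ge0}\theta^n\frac{x^{\,i+n(d+1)}}{(i+n(d+1))!}\qquad(0\le i\le d).
$$

Then $v_i'=v_{i-1}$ for $i\ge1$, and $v_0'=\theta v_d$. Hence

$$
X\mapsto\partial_x,\qquad a_i\mapsto\xi_i=v_i(x)\,\partial_y
$$

is a Lie algebra homomorphism.

The corresponding flat connection $D$ on $S(B)$ satisfies $D_l1=-\bar l$. It also satisfies $D_ab=-D_aD_{jb}1=-D_{[a,jb]}1=\nabla_ab$. So $D$ is a Fedosov connection. The parameter $\theta$ first occurs in $\xi_1,\dots,\xi_d$ in degree $d+2$, which proves part 2.

*Part 3.* By Lemma 2, an $L_\infty[1]$ isomorphism is a formal change of coordinates carrying the fields $\xi_1,\dots,\xi_d$ for one parameter to those for the other.

There are unique power series $g,h$ with $\xi_2=g\xi_1$ and $\xi_3=h\xi_1$, namely $g=v_2/v_1$ and $h=v_3/v_1$. Since $g=x/2+\cdots$, there is a unique series $H_\theta\in k[[z]]$ with $h=H_\theta(g)$. A change of coordinates as above carries the pair $(g,h)$ to the corresponding pair. Thus $H_\theta$ is an invariant of the $L_\infty[1]$ algebra.

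We compute

$$
\frac h{g^2}=\frac{v_1v_3}{v_2^2}=\frac23\big(1+\kappa\theta x^{d+1}+\cdots\big),
$$

where

$$
\kappa=\frac1{(d+2)!}+\frac6{(d+4)!}-\frac4{(d+3)!}=\frac{(d+1)(d+2)}{(d+4)!}\ne0 .
$$

Consequently

$$
H_\theta(z)=\tfrac23z^2\big(1+2^{d+1}\kappa\,\theta\,z^{d+1}+\cdots\big),
$$

and this series determines $\theta$. ∎

## 6. Proof of Theorem C

We take $E=0$, except for one auxiliary use of Lemma 4.

Conjugating a Fedosov lift by a symmetric morphism with linear part the identity gives another Fedosov lift. Indeed, the conjugate consists of symmetric coderivations, has the required values on $1$ and $B$, and induces a flat connection on $S$. So every structure isomorphic to $\operatorname{Kap}(L,A)$ by such a morphism comes from a Fedosov connection.

### 6.1 The obstruction class

**Proposition 7.** *Let $n\ge2$, and let $D=\nabla+\check r$ be a Fedosov connection with $r_a=0$ on $S^{<n}B$ for all $a\in A$. Then $o(a)=r_a|_{S^nB}$ is a cocycle with values in $\operatorname{Hom}(S^nB,B)$. If its class vanishes, the algebra is $n$-linearizable. If $\alpha=0$, then*

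$$
\binom ni[o]=0\qquad(0<i<n).
$$

*Proof.* Flatness of $D|_A$ on $S^nB$ says that $\partial o=0$. Conjugating by the morphism with components $f_1=\mathrm{id}$ and $f_n=h$ replaces $o$ by $o-\partial h$ and leaves the lower brackets unchanged. This proves the first two assertions.

Let $\mu_i:S^iB\otimes S^{n-i}B\to S^nB$ be multiplication. The coproduct in the opposite direction is $A$-linear, and its composite with $\mu_i$ is multiplication by $\binom ni$. It therefore suffices to show that $o\mu_i$ is a coboundary.

For $n=2$, Theorem A(2) gives $o\mu_1=R_2-\partial f_2$. This is a coboundary because $\alpha=0$.

Let $n\ge3$. Since $\binom n{n-1}=\binom n1$, we may assume $1\le i\le n-2$.

Let $B'$ be a second copy of $B$. For $s:S(B)\to B$, define $s^\flat:S(B\oplus B')\to B\oplus B'$ by

$$
s^\flat(u)=s(u),\qquad s^\flat(u\otimes b')=s(ub)',\qquad s^\flat=0\ \text{ on }S(B)\otimes S^{\ge2}B'.
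$$

The definition of $\check{\ }$ and the commutator identity in (5) are valid on all of $S(B\oplus B')$. Multiplication $S(B)\otimes B'\to S(B)$ intertwines $(s^\flat)^\vee$ with $\check s$. It follows that $[s_1^\flat,s_2^\flat]=[s_1,s_2]^\flat$. Also, $\flat$ commutes with $\nabla$ and takes $K$ to the curvature of $B\oplus B'$.

By (8), the connection $D^\flat_l=\nabla_l+(r_l^\flat)^\vee$ is therefore flat. It preserves the degree in $B'$. Its restriction to $S(B)\oplus\big(S(B)\otimes S^{n-i}B'\big)$ is a Fedosov connection for the module $E=S^{n-i}B$.

The inclusion $O\oplus S^{n-i}B\to(S(B),D)$ commutes with $A$, because $n-i<n$. Lemma 4 therefore gives an $O$-linear map

$$
\Phi:S(B)\otimes S^{n-i}B\to S(B),\qquad \Phi D^\flat_l=D_l\Phi .
$$

For $w\in S^iB\otimes S^{n-i}B$, induction on $i$ in (7) gives $\Phi(w)\equiv\mu_i(w)$ modulo $S^{<n}B$. Moreover, $D^\flat_aw=\nabla_aw$, because $r_a$ vanishes on $S^{\le i+1}B$.

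Put $h=\operatorname{pr}\Phi$. Applying $\operatorname{pr}$ to $\Phi\nabla_aw=D_a\Phi w$ gives

$$
h(\nabla_aw)=\nabla_ah(w)+o(a)(\mu_iw).
$$

Thus $o\mu_i=-\partial h$. ∎

The greatest common divisor of the numbers $\binom ni$, $0<i<n$, is $p$ if $n$ is a power of a prime $p$, and is $1$ otherwise. Hence $[o]=0$ unless $n$ is a power of a prime that is not invertible in $O$. This proves Theorem C(1).

If $\mathbb Q\subset O$, all these obstructions vanish. The $n$th correction changes only arities at least $n$, so the corrections converge to a full linearization.

### 6.2 Every prime power occurs

We use the following criterion. The algebra is $n$-linearizable if and only if there is an $O$-linear map $f:S^{\ge1}B\to B$ with

$$
f|_B=\mathrm{id},\qquad fD_a=\nabla_af\quad\text{on }S^iB\quad(1\le i\le n,\ a\in A).\tag{10}
$$

To see this, let $F$ be the automorphism of $S(B)$ induced by $f$, and put $D'=FDF^{-1}$. Then $\operatorname{pr}D'_aF=fD_a$. So (10) says that $\operatorname{pr}D'_a=\nabla_a\operatorname{pr}$ in degrees at most $n$.

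Let $q>1$ be a power of a prime $p$ that is not invertible in $k$. Put $U=k^q$ and $\mathfrak h=\mathfrak{gl}(U)$. Tensor constructions on $k$-modules are taken over $k$. Define

$$
Q=\bigoplus_{0<i<q}S^iU\otimes S^{q-i}U,\qquad \mu:Q\to S^qU,\qquad P=\ker\mu,
$$

where $\mu$ is multiplication. Choose a $k$-linear section $s$ of $\mu$. For $x\in\mathfrak h$, put

$$
c_x=xs-sx\in\operatorname{Hom}_k(S^qU,P),\qquad h=s\mu-\mathrm{id}\in\operatorname{Hom}_k(Q,P).
$$

Then $c$ is a cocycle, and $x\cdot h=c_x\mu$.

**Step 1: $c$ is not a coboundary.** Otherwise $\mu$ has an $\mathfrak h$-equivariant section. After base change to a residue field, we may assume that $k$ is a field of characteristic $p$. Let $z\in Q$ be the image of $u_1\cdots u_q$ under this section, where the $u_i$ form the standard basis.

Each diagonal matrix unit $e_{ii}$ fixes $z$. So in every monomial occurring in $z$, the degree of each $u_i$ is congruent to $1$ modulo $p$. The total degree is $q$, so all these degrees equal $1$. Thus

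$$
z=\sum_{\emptyset\ne I\subsetneq\{1,\dots,q\}}z_I\,u_I\otimes u_{I^c}.
$$

On multilinear monomials, $e_{ii'}e_{i'i}-1$ acts as the transposition of $u_i$ and $u_{i'}$. It fixes $u_1\cdots u_q$, and hence it fixes $z$. Therefore $z_I=z_{|I|}$ depends only on $|I|$. This gives

$$
\mu z=\sum_{0<i<q}\binom qi z_i\,u_1\cdots u_q=0,
$$

a contradiction.

**Step 2: the Lie pair.** Let

$$
O=\bigoplus_{i\ge0}\operatorname{Hom}_k(S^iU,k)
$$

be the divided power algebra, with product dual to the unshuffle coproduct. Regard $Y=U\oplus P$ as an abelian Lie algebra. Then $\mathfrak h\ltimes Y$ acts on $O$ by derivations:

$$
(x\varphi)(w)=-\varphi(xw),\qquad(\iota_u\varphi)(w)=\varphi(uw)\ \ (u\in U),\qquad \iota_y=0\ \ (y\in P).
$$

Let $L=O\otimes_k(\mathfrak h\ltimes Y)$ be the action Lie–Rinehart algebra. View $c_x$ as an element of $O\otimes_kP$, and put $a_x=x+c_x\in L$. The cocycle identity gives $[a_x,a_{x'}]=a_{[x,x']}$. So the $O$-span $A$ of the $a_x$ is a subalgebra, with complement $B=O\otimes_kY$.

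Take $j$ to be the inclusion, and set $\nabla_yy'=0$ for $y,y'\in Y$. We have $[a_x,y]=xy-\iota_yc_x\in jB$. Hence (1) gives

$$
R_n(a_x;y_1,\dots,y_n)=(-1)^n\iota_{y_1}\cdots\iota_{y_n}c_x .
$$

These tensors are symmetric, so the CSX connection descends to a connection $D$ on $S(B)$. Its curvature vanishes on $A\times A$ by Theorem A, and on $A\times jB$ by (6). It vanishes on $jB\times jB$ because the operators $D_y=\nabla_y-y$ commute. Thus $D$ is a Fedosov connection. Explicitly,

$$
D_{a_x}(y_1\cdots y_n)=x\cdot(y_1\cdots y_n)+\sum_{J\ne\emptyset}(-1)^{|J|}(\iota_{y_J}c_x)\,y_{J^c},\tag{11}
$$

where $\iota_{y_J}=\prod_{i\in J}\iota_{y_i}$.

**Step 3: $\alpha=0$, and the algebra is $(q-1)$-linearizable.** For $q=2$, only the first assertion needs proof. Extend $h:U\otimes U\to P$ by zero to $Y\otimes Y$, and then $O$-bilinearly. Then $(\partial h)(a_x)=x\cdot h=R_2(a_x;-)$, so $\alpha=0$.

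Let $q\ge3$. Define an $O$-linear map $f$ as follows. It is the identity on $B$. It vanishes in degrees at least $q$, and on every monomial of degree at least two that contains a factor from $P$. For $w\in S^nU$ with $2\le n<q$, put

$$
f(w)=(-1)^nh(w\otimes-)\in\operatorname{Hom}_k(S^{q-n}U,P)\subset O\otimes_kP .
$$

On a monomial of degree at least two containing a factor from $P$, both sides of (10) vanish. For $w\in S^nU$ with $2\le n<q$, the map $f$ kills the terms of (11) with $J^c\ne\emptyset$. Using $x\cdot h=c_x\mu$, we get

$$
fD_{a_x}w=f(xw)+(-1)^n\iota_wc_x=x\cdot f(w)=\nabla_{a_x}f(w).
$$

So (10) holds through degree $q-1$. In degree two it says that $R_2$ is a coboundary, so $\alpha=0$.

**Step 4: the algebra is not $q$-linearizable.** Suppose that some $f$ satisfies (10) through degree $q$. Let $\varepsilon:O\to k$ be the projection to degree zero. It kills $x\varphi$ for all $x\in\mathfrak h$ and $\varphi\in O$. It also kills the coefficients of $\iota_{y_J}c_x$ when $|J|<q$.

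Put $f^0=(\varepsilon\otimes1)f|_{S^qU}:S^qU\to Y$. Applying $\varepsilon\otimes1$ to (10) and using (11), we obtain

$$
f^0(xw)+(-1)^qc_x(w)=xf^0(w)\qquad(w\in S^qU).
$$

Projecting to $P$ shows that $c$ is a coboundary, contrary to Step 1. This proves Theorem C(2). ∎

**A small example for $q=p$.** Over a field of characteristic $p$, let $\mathfrak l$ have basis $X,e_0,\dots,e_p$. Set $[X,e_i]=e_{i+1}$ for $i<p$, and let the remaining brackets of basis vectors vanish. Take $\mathfrak a=ke_0$.

The complement $\langle X,e_1,\dots,e_p\rangle$ is $\mathfrak a$-stable. Taking $\nabla_{jb}=0$, all tensors (1) vanish. Thus $\alpha=0$ and the CSX algebra is abelian.

For any Fedosov connection, put $w=D_X^p1$. In characteristic $p$,

$$
D_{e_0}w=-[D_X^p,D_{e_0}]1=-D_{e_p}1=\bar e_p .
$$

Criterion (10) for $n=p$ would give $\bar e_p=\nabla_{e_0}f(w)\in k\bar e_1$, which is false. So $\operatorname{Kap}(\mathfrak l,\mathfrak a)$ is isomorphic to an abelian algebra as a Leibniz$_\infty[1]$ algebra, but not as an $L_\infty[1]$ algebra.
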